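# A logarithmic smallness condition for two-dimensional nonhomogeneous liquid crystal flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K=\|\sqrt{\rho_0}u_0\|_2^2$ and $D=\|\nabla d_0\|_2^2$. Liu and Zhang proved that the nonhomogeneous incompressible nematic flow on $\mathbb R^2$, with vacuum allowed, has a global strong solution if $De^{2(K+D)}\le 1/16$. We show that $D\log(8+K)\le\pi$ suffices. We also show that the logarithm is the exact order for the director equation with a prescribed incompressible velocity: a smooth velocity with dissipation at most $A$ can drive a director of energy $O(1/\log A)$ to a finite-time singularity.

## 1. Introduction

We consider, on $\mathbb R^2$ and with $d\in\mathbb S^2\subset\mathbb R^3$,

$$
\rho_t+\operatorname{div}(\rho u)=0,\qquad (\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla P=\Delta u-\nabla d\cdot\Delta d,\qquad \operatorname{div}u=0, \tag{1}
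$$

$$
d_t+u\cdot\nabla d=\Delta d+|\nabla d|^2d. \tag{2}
$$

At infinity $(\rho,u,d)\to(\tilde\rho,0,e)$, where $\tilde\rho>0$ and $e\in\mathbb S^2$. As in [LZ], the data satisfy

$$
\begin{gathered}
\rho_0\ge0,\qquad (\rho_0-\tilde\rho,u_0,\nabla d_0)\in H^2,\qquad \operatorname{div}u_0=0,\qquad |d_0|=1,\\
\Delta u_0-\nabla P_0-\nabla d_0\cdot\Delta d_0=\sqrt{\rho_0}\,g_0\quad\text{for some }\nabla P_0,\ g_0\in L^2 .
\end{gathered}\tag{3}
$$

Strong solutions are those of [LZ, Definition 1.1]. In particular $u,\nabla d\in C([0,T];H^2)$. Throughout,

$$K=\|\sqrt{\rho_0}\,u_0\|_2^2,\qquad D=\|\nabla d_0\|_2^2 .$$

### Previous results

The known global regularity results for finite-energy data are of three kinds.

* **Large velocity.** Liu and Zhang [LZ, Theorem 1.1] proved global existence under
$$D\,e^{2(K+D)}\le 1/16. \tag{4}$$
Conditions of exponential type also appear in Xu–Zhang [XZ] for constant density, and in Zhou–Fan–Nakamura [ZFN] for positive density on bounded domains.
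* **Small velocity and small director.** See [WD], and [LiLZ] for vacuum at infinity. For constant density, see the energy threshold $K+D\le8\pi$ of Lin–Lin–Wang [LLW] and Wang's theorem for small data in $BMO^{-1}\times BMO$ [W].
* **Restricted range.** Large data are allowed if $d_0$ lies in a hemisphere [LLW, LLZ, LZ, LLTZ] or in a great circle (Lei–Wang [LW]).

Chen, Wang, Wei and Yang [CWWY] treat perturbations of a large Couette flow. They require an anisotropic norm of the director to be polynomially small in the shear amplitude.

For a general large velocity and a director of unrestricted range, the best conditions I know require $D$ to be exponentially small in $K$.

### New results

**Theorem 1.** There is an absolute constant $c_0>0$ with the following property. Assume (3) and one of the conditions

$$\text{(a)}\quad D\log(8+K)\le\pi,\qquad\qquad \text{(b)}\quad \|d_0\|_{BMO}\log(8+K+D)\le c_0 .$$

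Then (1)–(2) has a unique global strong solution. Moreover $\|\nabla d(t)\|_4\le Ct^{-1/4}$ for all $t>0$, where $C$ depends only on $K$ and $D$.

Condition (4) implies (a). For a given $D$, (4) requires $K\le\frac12\log\frac1{16D}$, whereas (a) allows $K\le e^{\pi/D}-8$. For $D=0.01$, the admissible $K$ rises from less than $1$ to more than $10^{136}$. Condition (b) allows both energies to be large.

The proof uses the fluid equations only through the bound on $\int\|\nabla u\|_2^2\,dt$ and a continuation criterion. The next theorem shows that the logarithm is the best that this bound can give.

Let $D_*(A)$ be the infimum of $\|\nabla d_0\|_2^2$ over all pairs $(u,d_0)$ such that:

* $u\in C_c^\infty(\mathbb R^2\times(0,\infty))$ is divergence free and $\int_0^\infty\|\nabla u\|_2^2\,dt\le A$;
* $d_0:\mathbb R^2\to\mathbb S^2$ is smooth and equals $e_3=(0,0,1)$ outside a compact set;
* the solution of (2) blows up in finite time.

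**Theorem 2.** There is an absolute constant $C$ such that, for all sufficiently large $A$,

$$\frac{\pi}{\log(7+A/2)}\le D_*(A)\le\frac{C}{\log A}.$$

The lower bound holds for all $A\ge0$.

The velocity in Theorem 2 is prescribed. I do not prove blow-up for the coupled system, and I do not claim that the constant $\pi$ is optimal.

### Method

We compare $d$ with the passive vector $v$ that has the same drift and initial value. The quantity $1-|v|^2$ is the variance of $d_0$ under the drift-diffusion kernel. Section 2 shows that the drift increases this variance only logarithmically. Section 3 shows that $d\cdot v-|v|^2$ then provides a supersolution that controls $\nabla d$. Sections 4–6 construct the singular solutions.

Comparison with a linear extension that stays near the sphere is used, without drift, in [W]. Dividing by a positive supersolution is a classical device for harmonic maps into a hemisphere, as in the work of Jäger and Kaul. The subsolution in Section 4 is a variant of that of Chang, Ding and Ye [CDY].

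We write $L=\partial_t+u\cdot\nabla-\Delta$ and $V=|\nabla d|^2$, so that (2) reads $Ld=Vd$.

## 2. A variance bound for the drift-diffusion kernel

For a probability density $q$, put $\operatorname{Var}_q f=\int|f-\int fq|^2q$. In this section $f$ is bounded, possibly vector valued, and $\nabla f\in L^2$.

**Lemma 3.** Let $q\le 1/(4\pi s)$ be a probability density on $\mathbb R^2$ with mean $a$ and $\sigma^2=\int|y-a|^2q<\infty$. Then

$$\operatorname{Var}_q f\le\frac1{3\pi}\log\Big(\frac{2\sigma^2}{s}\Big)\|\nabla f\|_2^2 .$$

*Proof.* Let $\nu(y)=(\pi\sigma^2)^{-1}(1+|y-a|^2/\sigma^2)^{-2}$. We may assume that $f$ is scalar, $\|\nabla f\|_2=1$ and $\int f\nu=0$. Onofri's inequality [O], in stereographic coordinates, states that

$$\int e^{\lambda f}\nu\le e^{\lambda^2/(16\pi)}\qquad(\lambda\in\mathbb R).$$

Take $\lambda=\sqrt{6\pi}\,\xi$ and average over a standard Gaussian variable $\xi$. This gives $\int e^{3\pi f^2}\nu\le \mathbb E\,e^{3\xi^2/8}=2$. Two applications of Jensen's inequality now give

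$$
3\pi\int f^2q\le\log2+\int q\log\frac q\nu
\le\log2+\log\frac{\sigma^2}{4s}+2\int q\log\Big(1+\frac{|y-a|^2}{\sigma^2}\Big)
\le\log\frac{2\sigma^2}s.\qquad\square
$$

Let $u\in C([0,T];H^2)$ be divergence free. It is bounded, continuous, and Hölder continuous in $x$. So $L$ has a positive fundamental solution $\Gamma(x,t;y,t')$, with unit mass in $y$ and with Gaussian bounds that depend on $u$.

We use the drift-independent bound of Carlen and Loss [CL]:

$$\Gamma(x,t;y,t-s)\le\frac1{4\pi s}. \tag{5}$$

To recall its proof, let $w>0$ be an integrable solution of $Lw=0$ for $0\le\tau\le s$. Put $r=s/(s-\tau)$ and $h=w^{r/2}/\|w^{r/2}\|_2$. The drift drops out, and the sharp logarithmic Sobolev inequality gives

$$\frac{d}{d\tau}\log\|w\|_r=\frac1s\int h^2\log h^2-\frac{4\tau(s-\tau)}{s^2}\|\nabla h\|_2^2\le-\frac1s\Big(2+\log\frac{4\pi\tau(s-\tau)}s\Big).$$

The right side has integral $-\log(4\pi s)$ over $(0,s)$, which proves (5).

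**Proposition 4.** Suppose $\int_0^T\|\nabla u\|_2^2\,dt\le A$. For every $x$ and $0<t\le T$, the density $q=\Gamma(x,t;\cdot,0)$ satisfies

$$\operatorname{Var}_q f\le\frac1{2\pi}\log\Big(7+\frac A2\Big)\|\nabla f\|_2^2, \tag{6}$$

$$\operatorname{Var}_q f\le C\log^2\Big(7+\frac A2\Big)\|f\|_{BMO}^2, \tag{7}$$

where $C$ is absolute.

*Proof.* The density $q_s=\Gamma(x,t;\cdot,t-s)$ solves

$$\partial_sq_s=\Delta q_s+\operatorname{div}\big(u(\cdot,t-s)q_s\big),\qquad q_0=\delta_x .$$

Let $a(s)$ be its mean and $\sigma^2(s)=\int|y-a(s)|^2q_s$. Put

$$Y=\sup_{0<s\le t}\frac{\sigma^2(s)}s,\qquad \Pi=\frac{\log(2Y)}{3\pi}.$$

The Gaussian bounds show that $Y<\infty$. By (5) and Lemma 3, $\operatorname{Var}_{q_s}f\le\Pi\|\nabla f\|_2^2$ for all $s\le t$. We apply this inequality to the drift itself:

$$(\sigma^2)'=4-2\int(y-a)\cdot u\,q_s\le4+2\sigma\,(\operatorname{Var}_{q_s}u)^{1/2}\le4+2\sqrt{Y\Pi s}\,\|\nabla u(t-s)\|_2 .$$

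Integration and the Cauchy–Schwarz inequality give $Y\le4+\sqrt{2AY\Pi}$, hence $Y\le8+2A\Pi$.

Put $X=2Y$. Since $\log X\le(3/e)X^{1/3}$ and $\pi e>8$,

$$X\le16+\frac{4A}{3\pi}\log X\le16+\frac A2X^{1/3}.$$

Whether or not $X\ge16$, it follows that $X^{2/3}\le16^{2/3}+A/2\le7+A/2$. Thus $\Pi\le\frac1{2\pi}\log(7+A/2)$, which is (6).

For (7), let $\|f\|_{BMO}=1$ and $B=B_{\sigma(t)}(a(t))$, and write $f_B$ for the average of $f$ over $B$. For $\ell\ge1$, the $q$-mass outside $\ell B$ is at most $\ell^{-2}$. Inside $\ell B$ we use (5), the John–Nirenberg inequality and $|f_{\ell B}-f_B|\le C\log(2\ell)$. We obtain

$$\int_{\{|f-f_B|>\lambda\}}q\le\ell^{-2}+CY\ell^Ce^{-c\lambda}.$$

Choose $\ell=e^{c'\lambda}$ with $c'$ small. The left side is then at most $\min\{1,C(7+A/2)^{3/2}e^{-c''\lambda}\}$. Integration against $2\lambda\,d\lambda$ gives (7). $\square$

## 3. Global regularity

Let $d$ solve (2) on $[0,T]$, with $u$ and $\nabla d$ bounded, continuous, and Hölder continuous in $x$. Then $d$ is a classical solution for $t>0$. Define

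$$v(x,t)=\int\Gamma(x,t;y,0)\,d_0(y)\,dy .$$

We have $Lv=0$ and $v(0)=d_0$. Since $|d_0|=1$,

$$1-|v(x,t)|^2=\operatorname{Var}_{\Gamma(x,t;\cdot,0)}d_0 . \tag{8}$$

**Lemma 5.** Suppose $1-|v|^2\le\frac12-\delta$ on $\mathbb R^2\times[0,T]$, where $0<\delta\le\frac12$. Then $g=d\cdot v-|v|^2+\delta/2$ satisfies

$$\frac\delta2\le g\le\frac12,\qquad Lg\ge(1+\delta)Vg .$$

Moreover $|d-v|^2\le1-|v|^2$.

*Proof.* Put $f=d\cdot v-|v|^2$. Then $f(0)=0$ and

$$
\begin{aligned}
Lf&=V\,d\cdot v-2\nabla d:\nabla v+2|\nabla v|^2\\
&=V\big(f+|v|^2-\tfrac12\big)+\tfrac12|\nabla d-2\nabla v|^2\ \ge\ V(f+\delta).
\end{aligned}
$$

As $f$, $u$ and $V$ are bounded, the maximum principle gives $f\ge0$. Also $f\le|v|-|v|^2\le\frac14$. Hence $\delta/2\le g\le1/2$ and

$$Lg\ge V(g+\delta/2)\ge(1+\delta)Vg.$$

Finally, $|d-v|^2=1-|v|^2-2f\le 1-|v|^2$. $\square$

Differentiating (2) and using $d\cdot\partial_id=0$ gives

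$$\nabla d:L\nabla d\le(V+|\nabla u|)\,|\nabla d|^2 . \tag{9}$$

**Lemma 6.** In Lemma 5, assume also that $u,\nabla d\in C([0,T];H^2)$ and $\operatorname{div}u=0$. Put $p=1+2/\delta\ge5$ and $y(t)=\int g^{1-p}|\nabla d|^p$. Then

$$y'+\int g^{1-p}|\nabla d|^{p+2}\le C_\delta\|\nabla u\|_2^2\,y . \tag{10}$$

*Proof.* Let $Z=\nabla d/g$, $\Psi(Z)=|Z|^p$ and $W=|Z|^{p/2}$. The product rule gives $gLZ-2\nabla g\cdot\nabla Z=L\nabla d-Z\,Lg$. Therefore

$$L(gW^2)=(1-p)W^2Lg+p|Z|^{p-2}Z:L\nabla d-g\sum_i\Psi''(Z)(\partial_iZ,\partial_iZ).$$

The last sum is at least $\frac{4(p-1)}p|\nabla W|^2\ge2|\nabla W|^2$. Our choice of $p$ gives $p-(p-1)(1+\delta)=-1$. So Lemma 5 and (9) yield

$$L(gW^2)+VgW^2+2g|\nabla W|^2\le p|\nabla u|\,gW^2 .$$

Integrate against cutoffs tending to $1$. The cutoff errors vanish, because $u$ is bounded and divergence free and $gW^2\in L^\infty_tL^1_x$. Ladyzhenskaya's inequality then gives

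$$y'+\int VgW^2+\delta\|\nabla W\|_2^2\le Cp\,\|\nabla u\|_2\|W\|_2\|\nabla W\|_2 .$$

Young's inequality and $\|W\|_2^2\le2y/\delta$ prove (10). $\square$

### Proof of Theorem 1

We quote two facts from [LZ, Lemmas 2.5 and 3.1, Theorem 1.2]. Neither requires smallness.

First, data satisfying (3) have a unique strong solution on a maximal interval $[0,T^*)$, and

$$\|\nabla d(t)\|_2^2+2\int_0^t\|\nabla u\|_2^2\,dt'\le K+D. \tag{11}$$

Second, if $T^*<\infty$, then $\int_0^{T^*}\|\nabla d\|_4^4\,dt=\infty$.

By (11), Proposition 4 applies with $A=(K+D)/2$ for every $T<T^*$. Under (a) we have $D<2$, so (6) and (8) give

$$1-|v|^2\le\frac{\log(7.5+K/4)}{2\log(8+K)}<\frac12 .$$

Under (b), (7) and (8) give $1-|v|^2\le Cc_0^2\le\frac14$ if $c_0$ is small. In both cases Lemmas 5 and 6 apply, with $\delta$ independent of $T$.

By (10), (11) and Gronwall's inequality, $\|\nabla d(t)\|_p\le C\|\nabla d_0\|_p$ on $[0,T^*)$. Interpolation with (11) bounds $\|\nabla d(t)\|_4$. Hence $T^*=\infty$.

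For the decay, Hölder's inequality and (11) show that the integral in (10) is at least $c\,y^{p/(p-2)}$. Thus $z=y\exp(-C_\delta\int_0^t\|\nabla u\|_2^2)$ satisfies $z'\le-cz^{p/(p-2)}$. This gives $\|\nabla d(t)\|_p\le Ct^{1/p-1/2}$. Interpolation with (11) gives $\|\nabla d(t)\|_4\le Ct^{-1/4}$. $\square$

### The lower bound in Theorem 2

From now on $u$ is smooth and compactly supported, or zero. Solutions of (2) are smooth, with all derivatives bounded on compact time intervals. By standard parabolic theory they exist locally, are unique, and continue as long as $\|\nabla d\|_\infty$ stays bounded.

Suppose $D\log(7+A/2)<\pi$. By (6) and (8), Lemma 5 applies. By (9) and Kato's inequality, $L|\nabla d|\le(V+|\nabla u|)|\nabla d|$ wherever $\nabla d\ne0$. Comparison with a multiple of $g\exp\int_0^t\|\nabla u\|_\infty$ gives

$$\|\nabla d(t)\|_\infty\le\delta^{-1}\|\nabla d_0\|_\infty\exp\int_0^t\|\nabla u\|_\infty\,dt' .$$

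So the solution is global. $\square$

## 4. Blow-up that is stable under dihedral perturbations

The upper bound in Theorem 2 is proved in three stages. This section shows that corotational blow-up survives uniformly small perturbations with enough discrete symmetry. Section 5 reaches such data from maps with values in finitely many geodesics. Section 6 produces those maps by stirring a director of small energy.

In Sections 4 and 5 we take $u=0$. We use the standard small-oscillation estimate (see [GS], combined with interior parabolic estimates).

**(R)** There is $\varepsilon_0>0$ such that a solution with oscillation at most $\varepsilon_0$ on $B_\ell(x)\times[t-\ell^2,t]$ satisfies $|\nabla^jd(x,t)|\le C_j\ell^{-j}$ for all $j\ge1$.

Let $O(2)$ act on $\mathbb R^3$ through the first two coordinates. Call a map or vector field *$N$-symmetric* if it commutes with rotation by $2\pi/N$ and with the reflection $x_2\mapsto-x_2$. By uniqueness, (2) preserves this symmetry when $u$ has it.

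Write $r=|x|$, and let

$$\mathcal E(F)=\Big(\frac{\sin|F|}{|F|}F,\ \cos|F|\Big),\qquad F\in\mathbb R^2,$$

be the exponential map of $\mathbb S^2$ at $e_3$. It is smooth and $1$-Lipschitz.

Let $\psi>0$ be the first Dirichlet eigenfunction of the annulus $\{\frac12<r<\frac32\}$, with maximum $1$ and eigenvalue $\lambda_1$. It is radial. Fix $\Lambda\ge6$ with $\frac\Lambda4e^{-4\lambda_1}\psi(1)\ge22$. Fix $0\le\phi_*\in C_c^\infty([0,\infty))$ with $\phi_*(r)=\Lambda r$ on $[0,2]$. Put

$$F_*=\phi_*(r)\,x/r,\qquad d_*=\mathcal E(F_*).$$

**Proposition 7.** There are $\eta>0$ and $N_*$ such that every $N$-symmetric solution with $N\ge N_*$ and $\|d(0)-d_*\|_\infty\le\eta$ blows up in finite time.

*Proof.* Suppose that $d$ exists on $[0,5]$. For any two solutions $d,d'$, the difference $w=d-d'$ satisfies

$$(\partial_t-\Delta)|w|^2=-2|\nabla w|^2+(V+V')|w|^2,\qquad V'=|\nabla d'|^2. \tag{12}$$

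**Step 1: short times.** The solution with initial value $d_*$ has the form $d^*=(\sin\phi^*\,x/r,\cos\phi^*)$, with $\phi^*(0,t)=0$. Choose $t_0\le1$ so small that, on $[0,t_0]$, $d^*$ exists, $|\phi^*-\phi_*|\le1$, and $\phi^*_r\ge\frac34\Lambda$ for $r\le2$.

Since $d_*$ is Lipschitz, $v=e^{t\Delta}d(0)$ satisfies

$$1-|v|^2+|v-d_*|^2\le C(t+\eta^2).$$

After decreasing $t_0$, and for small $\eta$, Lemma 5 applies on $[0,t_0]$ with $\delta=\frac14$. It gives $|d-d_*|\le C(\sqrt t+\eta)$. Fixing $t_0$ small enough, we obtain from (R)

$$\|d(t)\|_{C^3}\le C_1\qquad(t_0/2\le t\le t_0), \tag{13}$$

with $C_1$ independent of $N$ and of small $\eta$.

Let $g,g^*$ be the functions of Lemma 5 for $d,d^*$, and let $V^*=|\nabla d^*|^2$. By (12), $|d-d^*|$ is a subsolution for $\partial_t-\Delta-\frac12(V+V^*)$. By concavity, $\sqrt{gg^*}\in[\frac18,\frac12]$ is a supersolution. Hence

$$|d-d^*|\le4\eta\qquad(0\le t\le t_0). \tag{14}$$

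**Step 2: the solution stays almost corotational.** Put $\varrho=\min(r,1)$. Assume that

$$\varrho|\nabla d|\le G\quad\text{on }\mathbb R^2\times[t_0/2,T'],\qquad t_0\le T'\le5, \tag{15}$$

and that $(N-1)^2\ge G^2+8$. Below, $o(1)$ denotes quantities that tend to zero as $\eta\to0$ with $G$ fixed, uniformly in all other variables.

Let $Q_\beta$ be rotation by $\beta$. Then $d^\beta(x,t)=Q_\beta^{-1}d(Q_\beta x,t)$ is another solution. Put $w=d-d^\beta$.

The angular frequencies of $w_3$ lie in $N\mathbb Z\setminus\{0\}$, and those of $w_1+iw_2$ lie in $(1+N\mathbb Z)\setminus\{1\}$. All have modulus at least $N-1\ge3$. By (12) and (15), the circular mean $z(r,t)$ of $|w|^2$ satisfies

$$z_t-\Delta z\le\Big(\frac{2G^2}{\varrho^2}-\frac{2(N-1)^2}{r^2}\Big)z\le\Big(2G^2-\frac{16}{r^2}\Big)z .$$

The frequency restriction also forces the second-order Taylor polynomial of $w$ at $0$ to vanish. So (13) and (14) give

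$$z(r,t_0/2)\le C\min(\eta^2,r^6)\le C\eta^{2/3}\varrho^4.$$

Both $e^{2G^2t}$ and $e^{2G^2t}r^4$ are supersolutions. Therefore

$$z\le o(1)\varrho^4. \tag{16}$$

For $r\le1$ we have $|\partial_\theta w|\le2G$, so (16) gives $|w|=o(1)$ there. For $r\ge1$ we have $(\partial_t-\Delta)|w|^2\le2G^2|w|^2$, so the maximum principle gives $|w|=o(1)$ there too.

Write $\langle\cdot\rangle$ for the average over $\beta$. Put $\bar d=\langle d^\beta\rangle$ and $\mu=|\bar d|$. We have shown that

$$|d-\bar d|=o(1),\qquad 1-\mu^2=\langle|d^\beta-\bar d|^2\rangle\le o(1)\varrho^4 . \tag{17}$$

The map $\bar d$ commutes with $O(2)$, and $d(0,t)=e_3$ by symmetry and continuity. So $\bar d=\mu(\sin\phi\,x/r,\cos\phi)$ for a smooth function $\phi(r,t)$ with $\phi(0,t)=0$.

Average the equations for $d^\beta$ and take the product with $n=(\cos\phi\,x/r,-\sin\phi)$. With $\mathcal T\phi=\phi_{rr}+\phi_r/r-\sin(2\phi)/(2r^2)$, this gives

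$$\mu(\phi_t-\mathcal T\phi)=2\mu_r\phi_r+\big\langle|\nabla d^\beta|^2(d^\beta-\bar d)\big\rangle\cdot n .$$

Here $\mu\mu_r=\langle(\bar d-d^\beta)\cdot\partial_rd^\beta\rangle$ and $\mu|\phi_r|\le G/\varrho$. By (15) and (17), the right side is $o(1)$. For small $\eta$ we conclude that

$$|\phi_t-\mathcal T\phi|\le1/10. \tag{18}$$

**Step 3: closing the bound (15).** By (14), $-\pi\le\phi(\cdot,t_0/2)\le m\pi$ for a positive integer $m$ depending only on $\phi_*$. By (18), $-\pi-t/5$ and $m\pi+t/5$ are lower and upper barriers for $t\le5$. Comparison is legitimate because $\phi$ is small near $r=0$ and grows at most linearly. Hence

$$-5\le\phi\le m\pi+1. \tag{19}$$

Let $x\ne0$, $t\in[t_0,T']$ and $\ell=\frac12\sqrt{t_0}\,\varrho(x)$. On $B_\ell(x)\times[t-\ell^2,t]$ we have $|\phi|\le C$ and $|\phi_t-\Delta\phi|\le C\ell^{-2}$, with $C$ independent of $G$.

By the interior Hölder estimate for the heat equation, $\bar d/\mu$ has oscillation at most $\varepsilon_0/2$ on the cylinder of radius $c\ell$, with $c$ independent of $G$. For small $\eta$, (17) and (R) then give $\varrho|\nabla d|\le C_2$, with $C_2$ independent of $G$.

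Fix $G=2\max(C_1,C_2)$, and then take $N_*$ large and $\eta$ small. By continuity in time, (15), (18) and (19) hold up to $T'=5$.

**Step 4: blow-up.** Put $s=t-t_0$. By (13), (14) and interpolation, $\|\bar d(t_0)-d^*(t_0)\|_{C^1}=o(1)$. So, for small $\eta$, we have $\phi\ge\Lambda r/2$ when $s=0$ and $r\le2$.

On the annulus $\frac12<r<\frac32$ we have $\phi_t-\Delta\phi\ge-3$ and $\phi\ge-5$. Comparison gives $\phi\ge\frac\Lambda4e^{-\lambda_1s}\psi-5-3s$ there. In particular, $\phi\ge5$ at $r=1$ for $0\le s\le4$.

For $r\le1$ and $0\le s<4$, let

$$f=2\arctan(r/\lambda)+r^{3/2},\qquad\lambda=(1-s/4)^2 .$$

The first summand is annihilated by $\mathcal T$. Hence

$$\mathcal Tf\ge\big(\tfrac94-1\big)r^{-1/2},\qquad f_s=\frac{r\sqrt\lambda}{r^2+\lambda^2}\le r^{-1/2},$$

and so $f_s-\mathcal Tf\le-\frac14$. Also $f\le3r\le\phi$ at $s=0$, $f\le\pi+1\le\phi$ at $r=1$, and $f=\phi=0$ at $r=0$.

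By (18), $\phi-f$ is a supersolution of a linear equation with zeroth-order coefficient $-\cos(2\xi)/r^2$, where $\xi$ lies between $f$ and $\phi$. On compact subintervals of $[0,4)$ this coefficient is bounded above, since $\xi$ is small near $r=0$. Thus $\phi\ge f$.

It follows that $\phi_r(0,t_0+s)\ge2/\lambda\to\infty$ as $s\to4$. This contradicts regularity on $[0,5]$. $\square$

## 5. Data with values in finitely many geodesics

Fix $M=2\max\phi_*$, and fix $\epsilon\in(0,1)$ with $\Lambda\epsilon\le\eta/4$. For $0\le j<2N$ define

$$\theta_j=\frac{(j+\frac12)\pi}N,\qquad \omega_j=(\cos\theta_j,\sin\theta_j),\qquad S_j=\Big\{r>\epsilon,\ |\theta-\theta_j|<\frac\pi{4N}\Big\}.$$

The dihedral group permutes these sectors simply transitively. For $\Theta:S_0\to[0,M]$, let $F[\Theta]$ be the $N$-symmetric field that equals $\Theta\omega_0$ on $S_0$ and vanishes outside the sectors. Define the bounded set

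$$E=\Big\{r>\epsilon,\ |\theta-\theta_0|<\frac{\pi\phi_*(r)}{2NM}\Big\}\subset S_0 .$$

**Proposition 8.** There are integers $N,k$ and a number $\gamma>0$ with the following property. Let $H\ge N$, and let $\Theta\in C_c^\infty(S_0;[0,M])$ satisfy $\|\nabla\Theta\|_\infty\le H$ and

$$\sup_x\|\Theta-M1_E\|_{L^1(B_1(x))}\le\gamma. \tag{20}$$

Then every $N$-symmetric solution with $\|d(0)-\mathcal E(F[\Theta])\|_{C^1}\le H^{-2k}$ blows up in finite time.

*Proof.* Suppose that $d$ is global. The constants $C,c$ below are independent of $N$, $H$ and $\Theta$. Put

$$h=H^{-2},\qquad F=e^{t\Delta}F[\Theta],\qquad \hat d=\mathcal E(F),\qquad \mathcal R=\hat d_t-\Delta\hat d-|\nabla\hat d|^2\hat d .$$

Then $|F|\le M$ and $|\nabla F|\le C(t+h)^{-1/2}$.

*Stability.* Let $y(t)=\|d-\hat d\|_\infty+(t+h)^{1/2}\|\nabla(d-\hat d)\|_\infty$, so that $y(0)\le h^k$. As long as $y\le1$, Duhamel's formula gives

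$$y(t)\le C_3y(0)+C_3\int_0^t\Big(\frac{t+h}{t-s}\Big)^{1/2}\Big(\frac{y(s)}{s+h}+\|\mathcal R(s)\|_\infty\Big)ds, \tag{21}$$

where $C_3$ depends only on $M$. Fix $k\ge1$ so large that

$$C_3\int_0^1(1-s)^{-1/2}s^{k-1}ds\le\tfrac12. \tag{22}$$

*The residual.* We have $\mathcal R=\sum_i\mathcal B(F,\partial_iF)$, where $\mathcal B(F,\xi)$ is smooth and is quadratic in $\xi$. It vanishes when $F$ and $\xi$ lie on a common line through $0$, because $\mathcal E$ maps such lines to geodesics at constant speed. So, for every constant unit vector $\omega$,

$$|\mathcal R|\le C\big(|F\cdot\omega^\perp|\,|\nabla F|^2+|\nabla F|\,|\nabla(F\cdot\omega^\perp)|\big).$$

Given $x$, let $S_i$ be a nearest sector. If $x'\in S_j$ with $j\ne i$, then

$$|x-x'|\ge\tfrac12\operatorname{dist}(S_i,S_j)\ge c|\omega_i-\omega_j|\ge c/N .$$

Thus $|F[\Theta](x')\cdot\omega_i^\perp|$ is at most $C|x-x'|$, and it vanishes when $|x-x'|<c/N$. It is therefore at most $CN^{2k-1}|x-x'|^{2k}$ for all $x'$. Integrating against the heat kernel and its gradient gives, at $(x,t)$,

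$$|F\cdot\omega_i^\perp|+\sqrt t\,|\nabla(F\cdot\omega_i^\perp)|\le CN^{2k-1}t^k .$$

Hence $\|\mathcal R(t)\|_\infty\le CN^{2k-1}t^{k-1}$.

Divide (21) by $(t+h)^k$, take the supremum in time, and use (22). This gives $y(t)\le CN^{2k-1}(t+h)^k$ as long as $y\le1$. Put $t_N=N^{-2+1/(2k)}$, so that $t_N\ge h$. For large $N$, continuity gives

$$y\le CN^{-1/2}\quad\text{on }[0,t_N].$$

*Averaging.* Consider an arc $j\pi/N<\theta<(j+1)\pi/N$ of radius $r>\epsilon$. On it, $F[M1_E]$ has mean $\phi_*(r)\omega_j$, and $F_*=\phi_*(r)\omega_j+O(1/N)$. The arcs on which these fields are nonzero have length $O(1/N)$. Also $|F_*|\le\eta/4$ for $r\le\epsilon$. Therefore

$$\|e^{t_N\Delta}F[M1_E]-F_*\|_\infty\le\frac\eta4+\frac C{N\sqrt{t_N}}+Ct_N .$$

Since $t_N\to0$ and $N\sqrt{t_N}\to\infty$, we can fix $N\ge N_*$ so that this bound plus the bound $CN^{-1/2}$ for $y$ is at most $\eta/2$. Then fix $\gamma$ so small that (20) implies

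$$\|e^{t_N\Delta}(F[\Theta]-F[M1_E])\|_\infty\le\eta/2.$$

We obtain $\|d(t_N)-d_*\|_\infty\le\eta$, which contradicts Proposition 7. $\square$

## 6. Stirring, and the upper bound in Theorem 2

The numbers $N,k,\gamma$ are now fixed. Constants may depend on them, but not on the large parameter $R$.

We use the following approximation theorem [BG]. Every measure-preserving map of a square to itself is an $L^2$ limit of time-one maps of smooth, time-dependent, divergence-free fields that are compactly supported in the open square.

**Lemma 9.** For all large $R$ there are $\Theta_0\in C_c^\infty(S_0;[0,M])$, a time $s_R\le C\log R$, and a divergence-free field $U\in C_c^\infty((S_0\cap B_{R^5})\times(0,s_R))$ such that

$$\|\nabla\Theta_0\|_2^2\le\frac C{\log R},\qquad \|\nabla^j\Theta_0\|_\infty+\|\nabla^jU\|_\infty\le C\quad(j=1,2,3),$$

and the function $\Theta_1$ obtained by transporting $\Theta_0$ along $U$ satisfies (20).

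*Proof.* Rotate coordinates so that $\omega_0=(1,0)$, and write $\nabla^\perp=(-\partial_2,\partial_1)$. We fix the following objects:

* a smooth function $\chi:\mathbb R\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$;
* a number $\alpha\in(0,\frac1{10})$ with $\{x_1\ge1,\ |x_2|\le6\alpha x_1\}\subset S_0$;
* a number $a_0\ge2$ such that the disc $B$ with centre $(a_0,0)$ and radius $\alpha a_0$ has area at least $|E|$.

Take the smoothed Moser function

$$\Theta_0(x)=M\chi\Big(1+\frac1{\log R}\log\frac{|x-(Ra_0,0)|}{\alpha a_0}\Big).$$

It satisfies the stated bounds and equals $M$ on the disc of radius $\alpha a_0$ about $(Ra_0,0)$. Its support lies in

$$\mathcal C=\{1\le x_1\le2Ra_0,\ |x_2|\le3\alpha x_1\}.$$

Let $\delta\in(0,1)$ be small and independent of $R$. We apply three flows in succession.

*1. Move the plateau inward.* For $0\le s\le\log R$, put $a=Ra_0e^{-s}$ and

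$$U=\nabla^\perp\Big[a\,x_2\,\chi\Big(\frac{|x-(a,0)|}{\alpha a}\Big)\Big].$$

This field is supported in $\mathcal C$ and satisfies $|\nabla^jU|\le Ca^{1-j}$. It equals $(a'(s),0)$ on the disc of radius $\alpha a$ about $(a,0)$. After this flow, the transported function equals $M$ on $B$ and is still supported in $\mathcal C$.

*2. Flatten the tail.* Choose a smooth function $b$ with $0\le b'\le1$, with $b=0$ on $(-\infty,2a_0]$, and with $b'=1$ on $[2a_0+\delta,\infty)$. For a time $2\log R$ use

$$U=-\nabla^\perp\Big[x_2\,b(x_1)\,\chi\Big(\frac{|x_2|}{3\alpha x_1}\Big)\chi\Big(\frac{x_1}{R^4}\Big)\Big].$$

Its derivatives of orders one to three are bounded independently of $R$.

Where both cutoffs equal $1$, we have $U=(b,-x_2b')$. Trajectories from $\mathcal C$ stay in that region, because $|x_2|$ does not increase, $x_1$ does not decrease, and $x_1\le2a_0R^3$.

The set $\Omega=\mathcal C\cap\{x_1\le2a_0\}$, which contains $B$, does not move. The part of $\mathcal C$ with $2a_0<x_1<2a_0+\delta$ has area at most $C\delta$. The rest of $\mathcal C$ ends in the strip $\Sigma=\{|x_2|\le6\alpha a_0/R\}$.

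*3. Rearrange a fixed region.* Choose $B'\subset B$ with $|B'|=|E|$. Choose a bounded set $E'\subset S_0\setminus E$ of area $|\Omega\setminus B'|$ that meets every unit disc in area at most $\delta$. Let $S'$ be a bounded truncation of $S_0$ containing $\Omega\cup E\cup E'$. It is a rectangle in the area-preserving coordinates $(r^2/2,\theta)$.

Up to null sets, some measure-preserving bijection of $S'$ takes $B'$ to $E$ and $\Omega\setminus B'$ to $E'$. By the approximation theorem, there is a smooth divergence-free field, compactly supported in $S'$, whose time-one map $\Phi$ satisfies

$$|\Phi(B')\,\triangle\, E|+|\Phi(\Omega\setminus B')\,\triangle\, E'|\le\delta .$$

This field is independent of $R$. We use it as the third flow.

The set $\Phi(\Sigma)$ meets each unit disc in area at most $C_\delta/R$, since $\Phi$ preserves area and is the identity outside $S'$. So the left side of (20) for $\Theta_1$ is at most $C\delta+C_\delta/R$, with $C$ independent of $\delta$. Choose $\delta$ small and then $R$ large.

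Finally, reparametrize time in each of the three flows so that the fields vanish near the endpoints and join smoothly. This can be done with speed at most $1$ while at most doubling the total time. $\square$

### Proof of the upper bound

Extend $U$ to an $N$-symmetric field. For $\kappa\in(0,1)$ to be chosen, set

$$d_0=\mathcal E(F[\Theta_0]),\qquad u(x,t)=\kappa^{-1}U(x,t/\kappa).$$

Then $d_0=e_3$ outside a compact set, and

$$\|\nabla d_0\|_2^2=2N\|\nabla\Theta_0\|_2^2\le C/\log R.$$

In the time variable $s=t/\kappa$, equation (2) becomes

$$d_s+U\cdot\nabla d=\kappa(\Delta d+|\nabla d|^2d).$$

Let $J=1+\sum_{j=1}^3|\nabla^jd|^2$. Differentiate the equation up to three times, and absorb the one term containing $\nabla^4d$ into the dissipation. This gives

$$(\partial_s+U\cdot\nabla-\kappa\Delta)J\le CJ+C\kappa J^2 .$$

As long as $\kappa\sup J\le1$ and $s\le s_R$, the maximum principle yields $J\le Ce^{2Cs}\le R^m$, with $m$ independent of $R$ and $\kappa$. So if $\kappa<R^{-m}$, the solution exists up to $s_R$ and obeys this bound.

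The solution of the pure transport equation with initial value $d_0$ equals $\mathcal E(F[\Theta_1])$ at $s=s_R$. Its difference from $d$ solves a transport equation with zero initial value and a source of size $O(\kappa R^{3m/2})$ in $C^1$. Since $\int_0^{s_R}\|\nabla U\|_\infty\,ds\le C\log R$, there is $m'>m$, independent of $R$ and $\kappa$, such that

$$\big\|d|_{s=s_R}-\mathcal E(F[\Theta_1])\big\|_{C^1}\le\kappa R^{m'},\qquad \|\nabla\Theta_1\|_\infty\le R^{m'} .$$

Take $H=R^{m'}$ and $\kappa=H^{-2k-1}$. The velocity vanishes after the time $t=\kappa s_R$. For large $R$, the hypotheses of Proposition 8 hold at that time. So $d$ blows up in finite time.

The dissipation of the velocity is

$$\int_0^\infty\|\nabla u\|_2^2\,dt=\kappa^{-1}\int_0^{s_R}\|\nabla U\|_2^2\,ds\le C\kappa^{-1}R^{10}\log R\le R^{m''}$$

for a fixed $m''$. Given a large $A$, choose $R=A^{1/m''}$. Then $D_*(A)\le Cm''/\log A$. $\square$
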